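\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\La{\Lambda}
\def\cD{\mathscr{D}}
\def\cM{\mathscr{M}}
\def\cP{\mathscr{P}}
\def\tO{\widetilde{O}}
\def\KK{\mathrm{K3}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rank}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}

\title[Periods of hyperk\"ahler fourfolds]{Periods of polarized hyperk\"ahler fourfolds, by rotation and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Macr\`i showed that the period map for polarized hyperk\"ahler fourfolds of $\KK^{[2]}$-type misses exactly a finite union of Heegner divisors, which they listed. We give a short proof of their theorem. It does not rely on the known description of the ample cone, and it needs neither stability conditions nor deformations of rational curves.

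The convexity of K\"ahler cones reduces the problem to a case where two hyperk\"ahler rotations lead to the Hilbert square of a K3 surface with at most one curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_{2n}^{(\gamma)}$ be the moduli space of pairs $(X,H)$, where $X$ is a hyperk\"ahler fourfold of $\KK^{[2]}$-type and $H$ is a primitive ample class with square $2n$ and divisibility $\gamma\in\{1,2\}$ for the Beauville--Bogomolov--Fujiki form. The Hodge structure on $H^2(X,\Z)$ defines a period map
\[
\wp_{2n}^{(\gamma)}\colon \cM_{2n}^{(\gamma)}\longrightarrow \cP_{2n}^{(\gamma)}.
\]
Debarre and Macr\`i proved in \cite[Theorem~6.1]{DM} that the complement of its image is an explicit finite union of Heegner divisors. We give a simpler proof of this result, for all $n$ and $\gamma$ (Theorem~\ref{main}).

The proof in \cite{DM} rests on the description of the movable and ample cones of $X$ by classes of square $-2$ and classes of square $-10$ and divisibility $2$. This description, which originates in the work of Hassett and Tschinkel (see \cite{HT}), is deduced there from Markman's theory of exceptional divisors (\cite{Ma}) and from wall-crossing for Bridgeland stability conditions (\cite{BM,BHT,Mo}). The same holds for Song's treatment in higher dimensions (\cite{So}).

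Amerik and Verbitsky found a more elementary route to these cones. Using the deformation theory of minimal rational curves, they showed that K\"ahler cones are bounded by the hyperplanes orthogonal to a deformation-invariant set of classes, the MBM classes (\cite[Corollary~5.13 and Theorem~6.2]{AV1}). They then listed these classes in low dimensions (\cite{AV3}). This is the work closest to ours, and we borrow two ideas from it. The first is to use Eichler's criterion to place a negative class on the Hilbert square of a non-algebraic K3 surface with cyclic Picard group (\cite{AV3}). The second is to travel along twistor lines on which that class stays of type $(1,1)$ (\cite[Section~5]{AV1}; see also \cite{Mo,MR}, and \cite{V,H3} for generic twistor lines).

Our contribution is to show that these two ideas suffice without the theory of MBM classes. We decide directly which positive $3$-dimensional subspaces $W$ of $H^2(X,\R)$ come from hyperk\"ahler metrics (Theorem~\ref{real}). Since K\"ahler cones are convex and subspaces of codimension $2$ do not disconnect a ball, it is enough to do this when the integral classes orthogonal to $W$ form a group of rank at most $1$. In that case, two twistor lines lead to a Hilbert square on which all curves are visible. No curve is ever deformed, contracted, or flopped, and we invoke the surjectivity of the period map only for K3 surfaces.

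Beyond basic facts, the geometric inputs are the Torelli theorem, the Huybrechts--Boucksom criterion, and the existence of twistor families (Section~\ref{sec:gen}). All three also underlie the earlier proofs, and none of them says which classes bound a K\"ahler cone. The list of Heegner divisors is obtained in Section~\ref{sec:image} from a few congruences.

\section{Lattices}\label{sec:lat}

Let $L$ be an even lattice and let $x\in L$ be primitive. Its {\em divisibility} $\dv_L(x)$ is the positive generator of $x\cdot L$. It divides $x^2$, and it is the order of the class $x_*$ of $x/\dv_L(x)$ in the discriminant group $L^\vee/L$. If $x^2\ne0$, the sublattice $\Z x\oplus (x^\bot\cap L)$ has index $|x^2|/\dv_L(x)$ in $L$, hence
\begin{equation}\label{disc}
|\disc(x^\bot\cap L)|=\frac{|x^2\disc(L)|}{\dv_L(x)^2}.
\end{equation}
We write $\tO(L)$ for the group of isometries of $L$ that act trivially on $L^\vee/L$. The next statement is \cite[Lemma~3.5]{GHS}.

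\begin{theo}[Eichler]\label{eichler}
If $L$ contains two orthogonal copies of the hyperbolic plane $U$, two primitive vectors $x,y\in L$ with $x^2=y^2$ and $x_*=y_*$ are in the same $\tO(L)$-orbit.
\end{theo}

We will work with the lattices
\[
\La_\KK:=U^{\oplus3}\oplus E_8(-1)^{\oplus2}\qquad\text{and}\qquad \La:=\La_\KK\oplus\Z\delta,\quad\text{where }\delta^2=-2.
\]
The lattice $\La$ has signature $(3,20)$ and discriminant group $\Z/2\Z$. A {\em wall vector} is an element $\kappa$ of $\La$ such that
\[
\kappa^2=-2,\qquad\text{or}\qquad \kappa^2=-10\ \text{ and }\ \dv_\La(\kappa)=2.
\]
This is a purely numerical definition. Wall vectors are primitive.

\begin{lemm}\label{normal}
The $O(\La)$-orbit of a primitive vector $\kappa\in\La$ with $\kappa^2<0$ contains one of the vectors $\delta$, $x$, or $2x+\delta$, where $x\in\La_\KK$ is primitive and $x^2<0$. In the last two cases, $\kappa$ is a wall vector if and only if $x^2=-2$.
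\end{lemm}

\begin{proof}
By Theorem~\ref{eichler}, the orbit only depends on $\kappa^2$ and on $\dv_\La(\kappa)\in\{1,2\}$. Every even integer is the square of a primitive vector of $U$. If $\dv_\La(\kappa)=1$, we may therefore replace $\kappa$ with $x$, where $x^2=\kappa^2$. If $\dv_\La(\kappa)=2$, we have $\kappa=2y+b\delta$ with $y\in\La_\KK$ and $b$ odd, so that $\kappa^2\equiv-2\pmod 8$. We may then replace $\kappa$ with $\delta$ if $\kappa^2=-2$, and otherwise with $2x+\delta$, where $x^2=(\kappa^2+2)/4$. The last assertion follows.
\end{proof}

For any subset $A$ of $\La_\R:=\La\otimes\R$, we let $A^\bot$ be its orthogonal in $\La_\R$ and we set
\[
N(A):=A^\bot\cap\La.
\]
If $V\subset \La_\R$ is a linear subspace, then $N(v)=N(V)$ for $v$ {\em very general} in $V$, that is, outside a countable union of proper affine subspaces. A subspace is {\em positive} if the quadratic form is positive definite on it. The orthogonal of a positive $3$-space is negative definite.

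\begin{lemm}\label{open}
The positive $3$-spaces that are orthogonal to no wall vector form an open subset of the Grassmannian.
\end{lemm}

\begin{proof}
Let $W$ be a positive $3$-space. Changing the sign of the quadratic form on $W^\bot$ gives a positive definite form on $\La_\R$, which depends continuously on $W$ and is at most $10$ on the wall vectors in $N(W)$. As $W$ varies in a compact set, only finitely many wall vectors can therefore occur in $N(W)$, and each of them imposes a closed condition.
\end{proof}

\section{Periods, K\"ahler classes, and Hilbert squares}\label{sec:gen}

\subsection{Marked fourfolds}
A {\em marked fourfold} is a hyperk\"ahler fourfold $X$ of $\KK^{[2]}$-type, not necessarily projective, with an isometry $H^2(X,\Z)\simeq\La$ that we treat as an identification. Its {\em period} is the oriented positive plane $P\subset\La_\R$ spanned by the real and imaginary parts of a symplectic form. We have $H^{1,1}(X,\R)=P^\bot$ and $\Pic(X)=N(P)$. The K\"ahler cone is open and convex in $P^\bot$. It lies in one of the two components of $\{\alpha\in P^\bot\mid\alpha^2>0\}$, called the {\em positive cone}.

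The degree on a curve $\Gamma\subset X$ is an integral linear form on $\La$ which vanishes on $P$. It is therefore the product with an element of $\Pic(X)\otimes\Q$, which we call the class of $\Gamma$.

We also use two basic facts on divisors (\cite[Section~1 and Lemma~2.6]{H1}). The product of a K\"ahler class with the class of a non-zero effective divisor is positive. A bimeromorphic map between hyperk\"ahler manifolds is an isomorphism in codimension $1$ and induces an isometry between their Picard lattices, which preserves classes of effective divisors.

\subsection{Three general theorems}
We state the Torelli theorem as follows.

\begin{theo}[Verbitsky, Markman]\label{torelli}
Two marked fourfolds with the same period are bimeromorphic, and their K\"ahler cones are either equal or disjoint.
\end{theo}

Indeed, the markings define a Hodge isometry $g$ between the second cohomology groups. For the $\KK^{[2]}$-type, every orientation-preserving isometry is a parallel transport operator (\cite[Section~4 and Lemma~9.2]{Ma}). This applies to $g$ or to $-g$, and to $g$ itself if it maps a K\"ahler class to a K\"ahler class. By \cite{V} and \cite[Theorem~1.3]{Ma}, the fourfolds are bimeromorphic and, in the latter case, $g$ is induced by an isomorphism.

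The second theorem is proved in \cite{H2} and \cite[Th\'eor\`eme~1.2]{Bo}, where it is even shown that rational curves suffice.

\begin{theo}[Huybrechts, Boucksom]\label{HB}
A class in the positive cone of a hyperk\"ahler manifold is K\"ahler if it has positive degree on every irreducible curve.
\end{theo}

We say that a positive $3$-space $W\subset\La_\R$ is {\em realizable} if $W=P\oplus\R\omega$, where $P$ is the period of a marked fourfold and $\omega$ is a K\"ahler class on it. This property is invariant under $O(\La)$.

\begin{theo}[Hyperk\"ahler rotation]\label{rot}
Let $W$ be realizable. For any oriented plane $P\subset W$ and any non-zero $\omega\in W\cap P^\bot$, there is a marked fourfold with period $P$ on which $\omega$ is a K\"ahler class.
\end{theo}

This comes from the twistor family of a Ricci-flat metric, which exists by Yau's theorem (\cite[1.13]{H1}, \cite{H3}). Each oriented plane $P\subset W$ is the period of a fiber of this family, and one of $\pm\omega$ is K\"ahler on that fiber. Replacing the marking with its opposite adjusts the sign and does not change the period.

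\subsection{Hilbert squares}\label{sec:hilb}
Every oriented positive plane $P\subset\delta^\bot$ is the period of a marked K3 surface $S$ (\cite[Chapter~7]{H4}). It is then also the period of the Hilbert square (or Douady space) $S^{[2]}$, marked in such a way that $H^2(S,\Z)=\La_\KK$ and $2\delta$ is the class of the divisor $E=\P(T_S)$ of non-reduced subschemes (\cite{Be}). On a fiber of $E\to S$, the divisor $E$ has degree $-2$ and classes from $S$ have degree $0$. These fibers therefore have class $\frac12\delta$.

\section{K\"ahler classes on hyperk\"ahler fourfolds of $\KK^{[2]}$-type}\label{sec:kahler}

All the geometry is contained in the following statement.

\begin{theo}\label{real}
A positive $3$-space $W\subset\La_\R$ is realizable if and only if $N(W)$ contains no wall vector.
\end{theo}

The statement is known: it follows from \cite[Theorem~4.9]{AV2} and the list of MBM classes. Our proof uses neither. We first look at Hilbert squares.

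\begin{lemm}\label{square}
Let $x\in\La_\KK$ be either zero or primitive with $x^2<0$. Let $W$ be a positive $3$-space that contains a plane $P$ with $N(P)=\Z x\oplus\Z\delta$.

\noindent{\rm (a)} If $x^2\ne-2$ and $\delta\notin N(W)$, then $W$ is realizable.

\noindent{\rm (b)} If $x^2=-2$ and $N(W)$ contains a wall vector, then $W$ is not realizable.
\end{lemm}

\begin{proof}
Orient $P$ and let $S$ be as in Section~\ref{sec:hilb}, so that $\Pic(S)=\Z x$. Write $W=P\oplus\R\omega$, with $\omega$ in the positive cone of $S^{[2]}$. The reflection in a vector of $N(P)$ of square $-2$ is in $O(\La)$, fixes $P$ pointwise, and preserves the positive cone. Applying such reflections to $W$, we may assume $\omega\cdot\delta\ge0$ and, in case (b), $\omega\cdot x\ge 0$ for whichever sign of $x$ we choose. Recall that the class of an irreducible curve on $S$ is non-zero and has square at least $-2$.

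(a) The surface $S$ contains no curves, so the only irreducible curves in $S^{[2]}$ are the fibers of $E\to S$. Since $\delta\notin N(W)$, we have $\omega\cdot\delta>0$, and $\omega$ is K\"ahler by Theorem~\ref{HB}.

(b) By Riemann--Roch, we may choose the sign of $x$ so that it is effective. It is then the class of a smooth rational curve $C$, the only irreducible curve on $S$. Assume that $W$ is realizable. By Theorem~\ref{rot}, the class $\omega$ is K\"ahler on some marked fourfold $X$ with period $P$.

The classes of square $-2$ in $\Pic(S^{[2]})$ are $\pm x$ and $\pm\delta$. Each of them has a non-zero multiple which is effective, because $x$ is the class of the divisor of subschemes that meet $C$ and $2\delta=[E]$. Since $X$ is bimeromorphic to $S^{[2]}$ (Theorem~\ref{torelli}), the classes of square $-2$ in $\Pic(X)$ have the same property, hence are not orthogonal to $\omega$. Thus $\omega\cdot x>0$ and $\omega\cdot\delta>0$. The other wall vectors in $N(P)$ are $\pm2x\pm\delta$, so our hypothesis means
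\[
\omega\cdot(2x-\delta)=0.
\]

An irreducible curve in $S\times S$ projects onto $C$ or onto a point in each factor. An irreducible curve in $S^{[2]}$ is therefore of one of the following types.
\begin{itemize}
\item A fiber of $E\to S$. Its class is $\frac12\delta$.
\item A curve $\{c+p\mid c\in C\}$, with $p\notin C$. Its class is $x$.
\item A curve in $C^{[2]}\simeq\P^2$. On a line in this plane, a class $y\in\La_\KK$ has degree $y\cdot x$, and $E$ has degree $2$ because it cuts out a conic. Lines therefore have class $x-\frac12\delta$.
\item A curve in the ruled surface $\P(T_S|_C)\subset E$. The section $\P(T_C)$ lies in $C^{[2]}$ and has self-intersection $\deg(N_{C/S})-\deg(T_C)=-4$. As this is negative, the class of the curve is a non-negative combination of the classes of this section and of a fiber.
\end{itemize}
It follows that $\omega$ has non-negative degree on all curves in $S^{[2]}$, and degree $0$ on lines in $C^{[2]}$.

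Let $\omega_0$ be a K\"ahler class on $S^{[2]}$. For small $\varepsilon>0$, the class $\omega+\varepsilon\omega_0$ is K\"ahler both on $S^{[2]}$ (by Theorem~\ref{HB}) and on $X$ (by openness). By Theorem~\ref{torelli}, the two K\"ahler cones are equal. So $\omega$ is K\"ahler on $S^{[2]}$ and has degree $0$ on a curve, which is absurd.
\end{proof}

The next lemma will bring us to this situation.

\begin{lemm}\label{move}
Let $W$ be a positive $3$-space and let $K\subset\La$ be a primitive sublattice that contains $N(W)$ with corank $1$. There is a positive $3$-space $W'$ such that
\begin{itemize}
\item $N(W')=N(W)$;
\item $W'$ contains a plane $P'$ with $N(P')=K$;
\item $W'$ is realizable if and only if $W$ is.
\end{itemize}
\end{lemm}

\begin{proof}
Let $P\subset W$ be an oriented plane through a very general vector of $W$, so that $N(P)=N(W)$. The hyperplane $K^\bot$ of $N(W)^\bot$ does not contain $P$, hence $W=P\oplus\R w$ for some $w\in K^\bot$. Take $w'\in K^\bot$ very general and close to $w$. Then $N(w')=K$, the space $W':=P\oplus\R w'$ is positive, and $N(W')=N(P)\cap K=N(W)$. The plane $P':=W'\cap K^\bot$ contains $w'$, hence $N(P')=K$.

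Assume that one of $W$ and $W'$ is realizable. By Theorem~\ref{rot}, this space contains a K\"ahler class of a marked fourfold $X$ with period $P$. This class is orthogonal to $\Pic(X)=N(P)=N(W)=N(W')$, so $X$ contains no curves. By Theorem~\ref{HB}, its whole positive cone consists of K\"ahler classes. Every positive $3$-space that contains $P$ is then realizable, and this includes both $W$ and $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
{\bf Step 1: the theorem holds when $\rk N(W)\le1$.} Write $N(W)=\Z\kappa$. If $\kappa=0$, set $x:=0$. Otherwise, we may assume that $\kappa$ is $\delta$, $x$, or $2x+\delta$, as in Lemma~\ref{normal}; when $\kappa=\delta$, we let $x$ be any vector of square $-2$ in $\La_\KK$. In all cases, $K:=\Z x\oplus\Z\delta$ is primitive and contains $N(W)$ with corank $1$, and $\kappa$ is a wall vector if and only if $x^2=-2$. Moreover, $\delta\notin N(W)$ if $x^2\ne-2$. We conclude by applying Lemma~\ref{square} to the space $W'$ given by Lemma~\ref{move}.

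\smallskip\noindent
{\bf Step 2: the condition is necessary.} Let $\omega$ be a K\"ahler class on a marked fourfold with period $P$, and assume that a wall vector $\kappa$ is orthogonal to $P\oplus\R\omega$. Take $\omega'$ very general in $(P\oplus\R\kappa)^\bot$ and close to $\omega$. It is still K\"ahler, and
\[
N(P\oplus\R\omega')=\La\cap P^\bot\cap(P\oplus\R\kappa)=\Z\kappa.
\]
This contradicts Step 1.

\smallskip\noindent
{\bf Step 3: the condition is sufficient.} Assume that $N(W)$ contains no wall vector and write $W=P\oplus\R\omega$, where $P$ is an oriented plane and $\omega\in P^\bot$. By Lemma~\ref{open}, there is an open ball $B\subset P^\bot$ with center $\omega$ such that, for all $\alpha\in B$, the space $P\oplus\R\alpha$ is a positive $3$-space orthogonal to no wall vector. The set
\[
B^\circ:=\{\alpha\in B\mid \rk N(P\oplus\R\alpha)\le1\}
\]
is the complement in $B$ of countably many linear subspaces of codimension $2$, namely the orthogonals in $P^\bot$ of the rank-$2$ subgroups of $N(P)$. It is connected, since any two of its points are joined, by segments contained in $B^\circ$, to a very general point of $B$.

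By Step 1 and Theorem~\ref{rot}, the set $B^\circ$ is covered by K\"ahler cones of marked fourfolds with period $P$. These cones are open, and any two are equal or disjoint (Theorem~\ref{torelli}). One of them therefore contains $B^\circ$. For $\alpha$ very general in $B$, it contains $\alpha$ and $2\omega-\alpha$, hence also $\omega$ by convexity. So $W$ is realizable.
\end{proof}

\begin{rema}
The description of the K\"ahler cone, which is the starting point in \cite{DM} for projective fourfolds, is now a consequence. Fix a period $P$. By Theorems~\ref{real}, \ref{rot}, and~\ref{torelli}, the set of vectors of positive square in $P^\bot$ that are orthogonal to no wall vector of $N(P)$ is partitioned by the K\"ahler cones of the marked fourfolds with period $P$. Being open and connected, these cones are its connected components.
\end{rema}

\section{The image of the period map}\label{sec:image}

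Write $\La=U\oplus M\oplus\Z\delta$, where $M:=U^{\oplus2}\oplus E_8(-1)^{\oplus2}$, and let $(u,v)$ be a standard basis of the first summand. As in Lemma~\ref{normal}, primitive vectors of square $2n>0$ and divisibility $\gamma$ form one $O(\La)$-orbit, and $\gamma=2$ forces $n\equiv-1\pmod4$. We choose the representative
\[
h:=u+nv\quad\text{if }\gamma=1,\qquad\qquad h:=2u+\tfrac{n+1}{2}v+\delta\quad\text{if }\gamma=2.
\]
The lattice $\La_h:=N(h)$ contains $M$ and, by \eqref{disc}, we have $|\disc(\La_h)|=4n/\gamma^2$. The period space $\cP_{2n}^{(\gamma)}$ is the quotient of the space of oriented positive planes in $h^\bot$ by the stabilizer $O(\La,h)$ of $h$. The map $\wp_{2n}^{(\gamma)}$ sends $(X,H)$ to the period of $X$ for any marking such that $H=h$.

Let $\kappa\in\La_h$ be primitive, with $\kappa^2<0$. The {\em Heegner divisor} $\cD_\kappa\subset\cP_{2n}^{(\gamma)}$ is the image of the set of planes orthogonal to $\kappa$. It is an irreducible hypersurface.\footnote{This set of planes has two components. By Theorem~\ref{eichler} applied to $M$, the vector $\kappa$ is orthogonal to a copy of $U$ in $M$. The isometry which is $-\Id$ on this copy and $\Id$ on its orthogonal exchanges the two components.} A plane $P$ through a very general vector of $\{h,\kappa\}^\bot$ satisfies $N(P)\cap\La_h=\Z\kappa$, hence $\cD_\kappa=\cD_{\kappa'}$ if and only if $\kappa'\in\pm O(\La,h)\kappa$. The {\em discriminant} of $\cD_\kappa$ is, by \eqref{disc},
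\begin{equation}\label{d}
d:=|\disc(N(\{h,\kappa\}))|=\frac{4n\,|\kappa^2|}{\gamma^2s^2},\qquad\text{where }s:=\dv_{\La_h}(\kappa).
\end{equation}
As in \cite{DM}, we let $\cD_{2n,d}^{(\gamma)}$ be the union of the Heegner divisors of discriminant $d$.

\begin{theo}[Debarre--Macr\`i]\label{main}
Let $n>0$ and $\gamma\in\{1,2\}$, with $n\equiv-1\pmod 4$ if $\gamma=2$. The complement of the image of $\wp_{2n}^{(\gamma)}$ is the union of the following Heegner divisors:
\begin{itemize}
\item when $\gamma=1$,
\begin{itemize}
\item two components of $\cD_{2n,2n}^{(1)}$ if $n\equiv0,1\pmod4$, and one if $n\equiv 2,3\pmod 4$;
\item one component of $\cD_{2n,8n}^{(1)}$;
\item one component of $\cD_{2n,10n}^{(1)}$;
\item one component of $\cD_{2n,2n/5}^{(1)}$ if $n\equiv\pm5\pmod{25}$;
\end{itemize}
\item when $\gamma=2$, one component of $\cD_{2n,2n}^{(2)}$.
\end{itemize}
\end{theo}

\begin{rema}
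In \cite{DM}, the missing components of $\cD_{2n,2n/5}^{(1)}$ are counted only when $n$ is square-free. The computation below shows that there is exactly one for every $n\equiv\pm5\pmod{25}$.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{main}]
An integral class is ample if and only if it is K\"ahler. By Theorem~\ref{rot}, an oriented positive plane $P\subset h^\bot$ therefore defines a point of the image if and only if $P\oplus\R h$ is realizable. By Theorem~\ref{real}, {\em the complement of the image is the union of the divisors $\cD_\kappa$, where $\kappa$ runs through the wall vectors in $\La_h$.}

Following \cite{DM}, we list these divisors with Eichler's criterion. An element of $\tO(\La_h)$, extended by the identity on $\Z h$, acts trivially on the discriminant group of $\La_h\oplus\Z h$, hence preserves $\La$. By Theorem~\ref{eichler}, the divisor $\cD_\kappa$ thus only depends on $\kappa^2$ and on $\pm\kappa_*\in\La_h^\vee/\La_h$. Note that $s$ is a multiple of $\dv_\La(\kappa)$, and that it divides both $\kappa^2$ and $\disc(\La_h)$. All discriminants below are computed with \eqref{d}.

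\smallskip\noindent
{\bf Case $\gamma=2$.} Since $s\mid n$, the integer $s$ is odd. This implies $\dv_\La(\kappa)=1$, hence $\kappa^2=-2$, $s=1$, and $\kappa_*=0$. Such vectors exist in $M$. We get one divisor, with $d=2n$.

\smallskip\noindent
{\bf Case $\gamma=1$.} We have $\La_h=\Z t\oplus\Z\delta\oplus M$, where $t:=u-nv$ has square $-2n$. Since $M$ is unimodular, the component of $\kappa$ in $M$ is divisible by $s$. We can therefore write
\[
\kappa=at+b\delta+sm,\qquad \kappa^2=-2na^2-2b^2+s^2m^2,\qquad \kappa_*=\Bigl[\frac{at+b\delta}{s}\Bigr],
\]
with $a,b\in\Z$ and $m\in M$. The squares of elements of $M$ are exactly the even integers.

{\em If $\kappa^2=-2$ and $s=1$,} we have $\kappa_*=0$. Such vectors exist in $M$. We get one divisor, with $d=8n$.

{\em If $\kappa^2=-2$ and $s=2$,} the equation is $na^2+b^2=1+2m^2$. It can be solved for $m$ exactly when $na^2+b^2\equiv1\pmod4$, and each solution gives a vector with $s=2$. The class $\kappa_*$ is given by $(a,b)$ modulo $2$, and the possibilities are
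\[
(0,1)\ \text{ for all }n,\qquad (1,0)\ \text{ if }n\equiv1\ (\mathrm{mod}\ 4),\qquad (1,1)\ \text{ if }n\equiv0\ (\mathrm{mod}\ 4).
\]
We have $\dv_\La(\kappa)=2$ in the first case and $\dv_\La(\kappa)=1$ in the others, so the corresponding divisors are distinct. We get two divisors if $n\equiv0,1\pmod4$ and one otherwise, with $d=2n$.

In the remaining cases, $\kappa^2=-10$ and $\dv_\La(\kappa)=2$. Then $s\in\{2,10\}$, the integer $a=\kappa\cdot v$ is even, and $b$ is odd because $\kappa$ is primitive.

{\em If $s=2$,} we have $\kappa_*=[\delta/2]$. An example is $\kappa=\delta+2m$, with $m^2=-2$. We get one divisor, with $d=10n$.

{\em If $s=10$,} we have $5\mid b$, because $s$ divides $\kappa\cdot\delta=-2b$. The equation $na^2+b^2=5+50m^2$ gives $na^2\equiv5\pmod{25}$. Since $a$ is even, this means
\begin{itemize}
\item either $n\equiv5\pmod{25}$ and $a\equiv\pm4\pmod{10}$;
\item or $n\equiv-5\pmod{25}$ and $a\equiv\pm2\pmod{10}$.
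\end{itemize}
In both cases, $\kappa_*=[at/10+\delta/2]$ is determined up to sign. Conversely, take $a=4$ in the first case and $a=2$ in the second. Then $100$ divides $na^2+20$, so there is $m\in M$ with $50m^2=na^2+20$, and $at+5\delta+10m$ is a wall vector with $s=10$. We get one divisor, with $d=2n/5$, when $n\equiv\pm5\pmod{25}$, and none otherwise.
\end{proof}

\begin{exam}[$n=20$ and $\gamma=1$]
This is the smallest $n\equiv\pm5\pmod{25}$ that is not square-free. The period map misses exactly five Heegner divisors, with discriminants $40$, $40$, $160$, $200$, and $8$. The last one is defined by $\kappa=2t+5\delta+10m$, where $m^2=2$.
\end{exam}

\end{document}
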